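\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\calF}{\mathcal F}
\newcommand{\calB}{\mathcal B}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\title{Past and future, limit cones, and Lyapunov exponents}
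\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bader and Furman proved simplicity of the Lyapunov spectrum for integrable Zariski dense cocycles whose ideal past and ideal future have a joint law in the product measure class. We remove the integrability assumption, and require only that a non-null event in the ideal past always meets a non-null event in the ideal future. For integrable representations we show that the spectrum lies in the interior of Benoist's limit cone, and for countable groups that every interior point occurs. The proofs rest on a necessary and sufficient condition for an ergodic cocycle to have simple spectrum and proper stationary measures.
\end{abstract}
\subjclass[2020]{Primary 37H15; Secondary 22E40, 60B15}
\keywords{Lyapunov exponents, boundary theory, limit cone, qualitative independence}
\maketitle

\section{Introduction}

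A long product of independent random matrices separates its singular values exponentially fast, unless there is an algebraic obstruction. This is the content of the theorems of Furstenberg \cite{Fu}, Guivarc'h--Raugi \cite{GR} and Gol'dsheid--Margulis \cite{GM}. The extensions to dependent matrices by Avila--Viana \cite{AV} and Bader--Furman \cite{BF1,BF2} assume a first moment and a product structure between past and future. In this paper we dispense with both, and we locate the spectrum more precisely.

\subsection*{Notations}
Throughout, $(X,m,T)$ is an invertible ergodic probability measure preserving (p.m.p.) system on a standard space, and $\sigma$-algebras are complete. For a measurable map $f$ from $X$ to a group we put $f_n(x)=f(T^{n-1}x)\cdots f(x)$. A measurable map $\phi$ from $X$ to a space on which this group acts is \emph{equivariant} if $\phi(Tx)=f(x).\phi(x)$ a.e.

By $G$ we denote a connected, non-compact, center-free, semisimple real Lie group, and by $\kappa:G\to\fa^+\subset\fa$ its Cartan projection. We say that $F:X\to G$ has \emph{simple spectrum} if for every simple root $\alpha$
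\[
\liminf_{n\to\infty}\tfrac1n\,\alpha(\kappa(F_n(x)))>0\qquad\text{a.e.}
\]
If $F$ is \emph{integrable}, that is $\|\kappa\circ F\|\in L^1$, then the Lyapunov spectrum $\Lambda=\lim\kappa(F_n)/n$ exists, and the condition says that $\Lambda$ is regular.

The \emph{limit cone} of a Zariski dense subsemigroup $H\subset G$ is the set $\calL(H)\subset\fa^+$ of all limits of sequences $\kappa(h_j)/s_j$ with $h_j\in H$ and $s_j\to\infty$. By Benoist \cite{Be}, it is a closed convex cone with non-empty interior, and $\kappa(H)$ lies in a bounded neighborhood of it. A cocycle into $G$ is \emph{Zariski dense} if it is not cohomologous to a cocycle into a proper algebraic subgroup.

\subsection*{The main result}
Let $\Gamma$ be a locally compact second countable group and $f:X\to\Gamma$ a measurable map. Passing to a factor, we assume that the maps $f\circ T^n$ generate the $\sigma$-algebra of $X$. The \emph{past} and the \emph{future} are
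\[
\calF_-=\sigma(f\circ T^n: n<0),\qquad \calF_+=\sigma(f\circ T^n: n\ge0).
\]
Equip $\widetilde X=X\times\Gamma$ with the product of $m$ and Haar measure, and with the map $\widetilde T(x,g)=(Tx,f(x)g)$. The \emph{ideal past} $\calB_-$ and the \emph{ideal future} $\calB_+$ consist of the $\widetilde T$-invariant sets in $\calF_\pm\otimes\mathrm{Borel}(\Gamma)$. They are the $\sigma$-algebras of the boundaries $B_\pm$ of \cite{BF1}.

Following R\'enyi \cite{Re}, we call two $\sigma$-algebras \emph{qualitatively independent} if a non-null set from one and a non-null set from the other always have non-null intersection. We consider two hypotheses. Each comes with a semigroup $\Delta\subset\Gamma$.
\begin{itemize}
\item[(Q1)] $\calB_-$ and $\calB_+$ are qualitatively independent. Here $\Delta=\Gamma$.
\item[(Q2)] $\calF_-$ and $\calF_+$ are qualitatively independent. Here $\Delta$ is the semigroup generated by $e$ and $\supp f_*m$.
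\end{itemize}

\begin{theorem}\label{T:main}\hfill
\begin{itemize}
\item[\rm(i)] Assume {\rm(Q1)} or {\rm(Q2)}. Let $\rho:\Gamma\to G$ be a continuous homomorphism with $\rho(\Delta)$ Zariski dense, and put $\calL=\calL(\rho(\Delta))$, $F=\rho\circ f$. Then there is $c>0$ such that
\[
\liminf_{n\to\infty}\tfrac1n\dist\big(\kappa(F_n(x)),\ \fa\setminus\calL\big)\ge c\qquad\text{a.e.}
\]
In particular $F$ has simple spectrum. If $F$ is integrable, then $\Lambda$ lies in the interior of $\calL$.
\item[\rm(ii)] Assume {\rm(Q1)}. Let $\Gamma\curvearrowright(Z,\zeta)$ be an ergodic p.m.p. action and $\rho:\Gamma\times Z\to G$ a Zariski dense cocycle. Then $(x,z)\mapsto(Tx,f(x).z)$ is ergodic, and $F(x,z)=\rho(f(x),z)$ has simple spectrum over it.
\item[\rm(iii)] Let $\Gamma$ be countable and $\rho:\Gamma\to G$ a homomorphism with Zariski dense image. Then every interior point of $\calL(\rho(\Gamma))$ is the Lyapunov spectrum of an integrable random walk on $\Gamma$ whose step law has full support.
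\end{itemize}
\end{theorem}

The walks in (iii) satisfy both (Q1) and (Q2), so (i) and (iii) determine the exact range of $\Lambda$.

\begin{remarks}\hfill
\begin{itemize}
\item[(1)] Bader and Furman prove simplicity in \cite[Theorem 5.3]{BF1} and \cite[Theorem A]{BF2} for integrable $F$, assuming that the joint law of $(B_-,B_+)$ is equivalent to a product measure. That assumption implies (Q1). Under (Q1) the joint law may be singular to the product, and $T$ may be a non-Bernoulli K-system (Example \ref{E:K}). Hypothesis (Q2) covers Gaussian processes with long memory (Example \ref{E:gauss}).
\item[(2)] Hypothesis (Q1) says that no non-trivial event of $\calB_-$ is \emph{contained in} a non-trivial event of $\calB_+$. If ``contained in'' is replaced by ``equal to'', simplicity fails in every simple group of higher rank (Example \ref{E:hom}).
\item[(3)] For independent matrices, exponential separation of singular values without moments is due to P\'eneau \cite{Pe}. Breuillard and Sert \cite{BS} placed $\Lambda$ in the interior of the limit cone for independent matrices with a second moment, using the central limit theorem. They also realized the interior points of the joint spectrum by ergodic processes.
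\end{itemize}
\end{remarks}

Behind Theorem \ref{T:main} is a criterion that involves no independence assumption. The full conclusion of the Bader--Furman method is simplicity together with properness of the stationary measures \cite[Proposition 5.9]{BF1}. Theorem \ref{T:crit} shows that this conclusion holds \emph{if and only if} the cocycle is strongly irreducible in a sense suited to dependent sequences. The linear part of the argument works over every local field (Theorem \ref{T:local}).

\section{Past and future}

\subsection*{Adapted cocycles}
In this section and the next, $\calF_\pm$ are any sub-$\sigma$-algebras such that
\[
T^{-1}\calF_+\subset\calF_+,\qquad T\calF_-\subset\calF_-,
\]
and the translates of each one generate the $\sigma$-algebra of $X$. A map $A$ from $X$ to a group is \emph{adapted} if $A$ is $\calF_+$-measurable and $A\circ T^{-1}$ is $\calF_-$-measurable.

Let $V$ be a normed space of dimension $d$ over a local field $k$, and let $A:X\to\GL(V)$ be adapted. The \emph{reversed cocycle} is $A'(x)=A(T^{-1}x)^t$. It acts on $V^*$ over $T^{-1}$, and it is adapted once $\calF_-$ and $\calF_+$ are interchanged. Its $n$-th product at $T^nx$ is $A_n(x)^t$.

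The following is a case of the relative metric ergodicity of natural extensions \cite{BF2}. It does not use ergodicity of $T$.

\begin{lemma}\label{L:hopf}\hfill
\begin{itemize}
\item[\rm(i)] If $h:X\to\bbR$ is measurable and $h\circ T-h$ is $\calF_+$-measurable, then $h$ is $\calF_+$-measurable. The same holds for $T^{-1}$ and $\calF_-$.
\item[\rm(ii)] Let $Y$ be a compact metrizable $\GL(V)$-space and let $\eta:X\to\Prob(Y)$ be equivariant and $\calF_-$-measurable. For any measurable equivariant family of sets $Y_x\subset Y$, the map $x\mapsto\eta_x|_{Y_x}$ is $\calF_-$-measurable.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $n\ge0$ the function $h\circ T^n-h$ is $\calF_+$-measurable. Hence for $t\in\bbR$
\[
\dist(e^{ith},L^2(\calF_+))=\dist(e^{ith\circ T^n},L^2(\calF_+))=\dist(e^{ith},L^2(T^n\calF_+)),
\]
and the last term tends to $0$.

(ii) The map $(x,y)\mapsto(Tx,A(x)y)$ preserves $\int\delta_x\times\eta_x\,dm$, and $\calF_-\otimes\mathrm{Borel}(Y)$ has the properties required of a past. Apply (i) to the indicator of the invariant set $\{(x,y):y\in Y_x\}$.
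\end{proof}

\begin{lemma}\label{L:exist}
If a non-empty compact set $Y\subset\bbP(V)$ is preserved by a.e. $A(x)$, there is an equivariant $\calF_-$-measurable map $\eta:X\to\Prob(Y)$.
\end{lemma}
\begin{proof}
The $\calF_-$-measurable maps $X\to\Prob(Y)$ form a weak-$*$ compact convex subset of $L^1(X,\calF_-;C(Y))^*$. Sending $\eta$ to $x\mapsto A(T^{-1}x)\eta_{T^{-1}x}$ is a continuous affine self-map of this set, so it has a fixed point.
\end{proof}

\subsection*{Strong irreducibility}
Let $\calW$ be the set of non-empty finite unions of non-zero proper subspaces of $V$. We topologize it by the Hausdorff metric on $\bbP(V)$. The \emph{components} of $W\in\calW$ are its maximal subspaces. A non-empty subset of $\bbP(V)$ contained in a member of $\calW$ is contained in a least one, its \emph{hull}.

\begin{definition}
An \emph{incidence} is a pair of equivariant maps $W_\pm:X\to\calW$ such that $W_\pm$ is $\calF_\pm$-measurable and $W_-(x)\subset W_+(x)$ a.e. The cocycle $A$ is \emph{strongly irreducible} if it has no incidence.
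\end{definition}

For independent matrices this is the classical notion; see the proof of Proposition \ref{P:irr}.

\begin{lemma}\label{L:dual}
If $A$ is strongly irreducible, so is $A'$.
\end{lemma}
\begin{proof}
Take an incidence of $A'$ and pass to the annihilators of the components. This gives equivariant $\calF_\pm$-measurable maps $W_\pm:X\to\calW$ such that some component of $W_-(x)$ lies in $W_+(x)$. Apply Lemma \ref{L:hopf}(ii) to the uniform measure on the components of $W_-(x)$. It shows that the union of those lying in $W_+(x)$ is $\calF_-$-measurable. Thus $A$ has an incidence.
\end{proof}

A measure on a projective space is \emph{proper} if it vanishes on all proper projective subspaces. The measures $\nu_x$ below are the stationary measures of \cite{BF1}, and the proof adapts Furstenberg's maximal mass argument.

\begin{proposition}\label{P:proper}
Let $A$ be strongly irreducible, let $\eta:X\to\Prob(\bbP(V))$ be equivariant and $\calF_-$-measurable, and put $\nu=\bbE(\eta\mid\calF_+)$. Then for a.e. $x$ the measure $\nu_x$ is proper, and
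\begin{equation}\label{e:mart}
A_n(T^{-n}x)\,\nu_{T^{-n}x}\longrightarrow\eta_x .
\end{equation}
\end{proposition}
\begin{proof}
The left side of \eqref{e:mart} equals $\nu^{(n)}_x$, where $\nu^{(n)}=\bbE(\eta\mid T^n\calF_+)$. So \eqref{e:mart} is martingale convergence.

Suppose that properness fails. Let $j<d$ be the least dimension of a subspace charged by $\nu_x$ for a non-null set of $x$. Distinct $j$-dimensional subspaces meet in $\nu_x$-null sets. Hence their maximal mass $M(x)$ is attained, and when $M(x)>0$ it is attained finitely often. For any $\calF_+$-measurable choice $E(x)$ of a maximizer,
\[
M=\bbE\big(\nu^{(1)}(\bbP(E))\mid\calF_+\big)\le\bbE(M\circ T^{-1}\mid\calF_+).
\]
Both sides have the same integral. Therefore $\nu^{(1)}_x(\bbP(E(x)))=M(T^{-1}x)$ a.e., and $M=\bbE(M\circ T^{-1}\mid\calF_+)$. Comparing $L^2$-norms gives $M=M\circ T^{-1}$, so $M$ is a positive constant.

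We have also shown that $A(T^{-1}x)^{-1}$ sends maximizers at $x$ to maximizers at $T^{-1}x$. The numbers of maximizers at these two points have the same distribution, so this injection is onto a.e. The union $W_+(x)$ of the maximizers is thus equivariant and $\calF_+$-measurable.

The invariant function $\eta_x(W_+(x))$ has the same integral as $\nu_x(W_+(x))$, so it is positive a.e. By Lemma \ref{L:hopf}(ii), the hull $W_-(x)$ of the support of $\eta_x|_{W_+(x)}$ is $\calF_-$-measurable. Then $(W_-,W_+)$ is an incidence, a contradiction.
\end{proof}

\section{Contraction without integrability}

\subsection*{Linear cocycles}
Limits of matrices are taken in the compact space $\bbP(\operatorname{End}V)$. We shall use repeatedly that if $g_j\to\pi$, $\nu_j\to\nu$ and $\nu(\bbP(\ker\pi))=0$, then $g_j\nu_j\to\pi_*\nu$.

\begin{theorem}\label{T:lin}
Let $A:X\to\GL(V)$ be adapted and strongly irreducible. There are $1\le r\le d$ and an equivariant splitting $V=U(x)\oplus S(x)$, where $\dim U(x)=r$, $U$ is $\calF_-$-measurable and $S$ is $\calF_+$-measurable, with the following properties.
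\begin{itemize}
\item[\rm(a)] For every equivariant $\calF_-$-measurable $\eta:X\to\Prob(\bbP(V))$, the measure $\eta_x$ is a.e. a proper measure on $\bbP(U(x))$, and its image in $\bbP(V/S(x))$ is $\calF_+$-measurable.
\item[\rm(b)] For a.e. $x$ the sequence $A_n(x)$ has a limit point of rank $r$.
\item[\rm(c)] For some $c>0$ and a.e. $x$,
\[
\beta_n(x):=\frac{\|A_n(x)|_{S(x)}\|}{\|A_n(x)|_{U(x)}\|}=O_x(e^{-cn}).
\]
\item[\rm(d)] If $k=\bbR$ and a.e. $A(x)$ preserves a fixed non-zero closed convex cone containing no line, then $r=1$.
\end{itemize}
\end{theorem}

The first step of the proof follows Guivarc'h--Raugi \cite{GR}. The last assertion of (a) is a relative of Ledrappier's invariance principle \cite{Le}.

\begin{proof}
\emph{Step 1: limits along return times.} Fix $\eta$ as in (a); one exists by Lemma \ref{L:exist}. Fix also such a map $\eta'$ for $A'$. By Lemma \ref{L:dual}, Proposition \ref{P:proper} applies to both, and gives proper measures $\nu_x$, $\nu'_x$. Let $U(x)$ be the span of $\supp\eta_x$ and $S(x)$ the annihilator of $\supp\eta'_x$. By ergodicity, $r=\dim U$ and $r'=\operatorname{codim}S$ are constant.

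Given $0<\epsilon<1/2$, choose $D_0\subset X$ with $m(D_0)>1-\epsilon$ on which $\nu$ and $\nu'$ take values in compact sets of proper measures. Let $\calK^-(x)$ be the set of limit points of $A_n(T^{-n}x)$ along the $n$ with $T^{-n}x\in D_0$. For $\pi\in\calK^-(x)$, \eqref{e:mart} shows that $\eta_x$ is the image under $\pi$ of a proper measure. Thus $\im\pi=U(x)$, and $\eta_x$ is proper on $\bbP(U(x))$. Similarly, let $\calK^+(x)$ be the set of limit points of $A_n(x)$ along the $n$ with $T^nx\in D_0$. The same argument for $A'$ shows that all its elements have kernel $S(x)$.

The sets $\calK^\pm(x)$ are compact, and the two sequences approach them. By Egorov's theorem there is $D\subset D_0$, with $m(D)>1-2\epsilon$, on which both approaches are uniform. We may also require that for $x\in D$ all $\calK^-(x)$ lie in one compact set of maps of rank $r$, and all $\calK^+(x)$ in one compact set of maps of rank $r'$. Consequently:
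\begin{itemize}
\item[$(*)$] If $x_j\in D$, $T^{n_j}x_j\in D$, $n_j\to\infty$ and $A_{n_j}(x_j)\to\pi$, then $\pi$ has rank $r$ and also rank $r'$, and $S(x_j)\to\ker\pi$.
\end{itemize}
Such sequences exist, so $r=r'$, and (b) holds. In particular $r$ does not depend on $\eta$. Considering the average of two choices of $\eta$, we see that $U$ does not depend on $\eta$ either.

\emph{Step 2: the splitting.} Strong irreducibility gives $U(x)\not\subset S(x)$ a.e. Hence $\pi^+\pi^-\ne0$ for $\pi^\pm\in\calK^\pm(x)$. We can choose $\pi^\pm$ as limits along visits to $D$. Then $\pi^+\pi^-$ is a limit as in $(*)$, so it has rank $r$. This means that $U(x)\cap S(x)=0$.

By Poincar\'e recurrence, for a.e. $x\in D$ there are $n_j\to\infty$ such that $x_j=T^{-n_j}x\in D$ and $(\nu_{x_j},\eta_{x_j},S(x_j))\to(\nu_x,\eta_x,S(x))$. Let $\pi$ be a limit point of $A_{n_j}(x_j)$. Its kernel is $S(x)$ by $(*)$. Now \eqref{e:mart} gives $\pi_*\nu_x=\eta_x$, and equivariance gives $\pi_*\eta_x=\eta_x$. So $\eta_x$ and $\nu_x$ have the same image in $\bbP(V/S(x))$. As $\epsilon$ is arbitrary, (a) follows.

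\emph{Step 3: all times.} To prove (c) we may assume $r<d$. Shrink $D$, keeping $m(D)>0$, so that on $D$ the pair $(U,S)$ stays in a compact set of complementary pairs. By $(*)$ there is $N$ such that
\[
\|A_n(x)|_{S(x)}\|\le\frac12\min_{0\ne v\in U(x)}\frac{\|A_n(x)v\|}{\|v\|}\qquad(x,\,T^nx\in D,\ n\ge N).
\]
For such $x$ and $n$, and all $l\ge0$, we get
\begin{equation}\label{e:half}
\beta_{n+l}(x)\le\tfrac12\,\beta_l(T^nx).
\end{equation}

Fix $y\in X$ and list the numbers $\beta_n(T^{-n}y)$, for those $n\ge0$ with $T^{-n}y\in D$, in the order of increasing $n$. By \eqref{e:half}, moving $N$ places along the list divides the value by at least $2$. So at most $N(2q+1)$ terms lie in $I_q=[2^{-q},2^q]$. Since $m$ is invariant,
\[
\sum_{n\ge0}m\{x\in D:\beta_n(x)\in I_q\}\le N(2q+1)\qquad(q=1,2,\dots).
\]
Therefore $|\log\beta_n(x)|\to\infty$ for a.e. $x\in D$. This extends to a.e. $x\in X$, because $\log\beta_{n+1}(x)-\log\beta_n(Tx)$ is bounded in $n$.

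It follows that each limit point of the full sequence $A_n(x)$ vanishes on $S(x)$ or on $U(x)$. Let $W(x)$ be the intersection of the kernels of the limit points that do not vanish on $S(x)$, with $W(x)=V$ if there are none. Then $W$ is equivariant and $\calF_+$-measurable, and $U(x)\subset W(x)$. Strong irreducibility forces $W=V$. Hence $\beta_n(x)\to0$ a.e.

Shrink $D$ once more so that $\sup_n\beta_n\le C$ on $D$. For $x\in D$, \eqref{e:half} gives $\beta_n(x)\le C2^{-i}$ once $n$ is at least the time of the $iN$-th return to $D$. The ergodic theorem now gives (c) on $D$, and hence on $X$.

\emph{Step 4: cones.} A proper measure $\theta$ on a real projective space $\bbP(U)$ determines a Euclidean form on $U$ up to scale (cf. Tyler \cite{Ty}). To see this, fix a Euclidean form $q_0$ and consider $\int\log(q(v)/q_0(v))\,d\theta([v])$ as a function of the Euclidean forms $q$ with the same determinant as $q_0$. A geodesic in this symmetric space has the shape $q_t(v)=\sum e^{ta_i}v_i^2$ in some basis, with $\sum a_i=0$ and $a\ne0$. Almost every $v$ has all coordinates non-zero. So along the geodesic the function is strictly convex, with asymptotic slope $\max a_i>0$. It therefore has a unique minimum, which up to scale does not depend on $q_0$.

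By Lemma \ref{L:exist} we may take $\eta$ supported on the projectivized cone. Let $q_x$ be the form attached to $\eta_x$. Represent each point of $\supp\eta_x$ by its $q_x$-unit vector in the cone, and integrate against $\eta_x$. The resulting vector is non-zero, and the line through it is equivariant and $\calF_-$-measurable. Applying (a) to the Dirac mass at this line gives $r=1$.
\end{proof}

\subsection*{A necessary and sufficient condition}
We recall some representation theory; see \cite{BQ}. Let $P$, $\bar P$ be the opposite minimal parabolic subgroups defined by $\fa^+$. An irreducible real representation $(\tau,V)$ of $G$ is \emph{proximal} if the space of its highest restricted weight $\chi$ is a line. This line, and the sum of the other weight spaces, give $G$-maps $u_\tau$ from $G/P$ to lines and $S_\tau$ from $G/\bar P$ to hyperplanes. For a suitable Euclidean norm, $\log\|\tau(g)\|=\chi(\kappa(g))$. If $\chi$ is regular, then $u_\tau$ and $S_\tau$ are embeddings, and the two top singular values of $\tau(g)$ satisfy $\log(\sigma_1/\sigma_2)=\min_\alpha\alpha(\kappa(g))$, the minimum being over the simple roots.

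For each simple root $\alpha$ fix a proximal irreducible $(\tau_\alpha,V_\alpha)$ whose highest weight $\chi_\alpha$ is a positive multiple of the corresponding fundamental weight. The $\chi_\alpha$ form a basis of $\fa^*$. In a tensor product of proximal irreducible representations, the highest weight line generates a proximal irreducible one. We write $\tau^{(j)}$ for the one inside $\tau^{\otimes j}$. The positive semidefinite tensors in $\tau^{(2)}$ form a cone as in Theorem \ref{T:lin}(d).

Finally, if $g=k_1\exp(\kappa(g))k_2$ is a Cartan decomposition with $\kappa(g)$ regular, we put $\xi(g)=k_2^{-1}\bar P$.

\begin{theorem}\label{T:crit}
For an adapted map $F:X\to G$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] The cocycle $\tau\circ F$ is strongly irreducible for every proximal irreducible $\tau$.
\item[\rm(ii)] The map $F$ has simple spectrum; the flags $\xi(F_n(x))$ converge a.e. to some $\xi_+(x)$; there is an equivariant $\calF_-$-measurable map $\xi_-:X\to G/P$; and a.e. the conditional laws of $\xi_\pm$ given $\calF_\mp$ vanish on all proper algebraic subsets.
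\end{itemize}
In this case, for each simple root $\alpha$, the sequence $\frac1n\alpha(\kappa(F_n))$ converges in measure to a constant in $(0,\infty]$, which is a.e. its lower limit.
\end{theorem}

For integrable $F$, the maps $\xi_\pm$ are the Oseledets flags. The theorem does not characterize simplicity alone, which also holds for a constant regular diagonal cocycle.

\begin{proof}
Assume (i). Choose a proximal irreducible $\tau$ with regular highest weight that preserves a cone. Theorem \ref{T:lin} applies to $A=\tau\circ F$ with $r=1$. Since $\sigma_2(A_n)/\sigma_1(A_n)\le\beta_n$, the spectrum is simple. All limit points of $A_n(x)$ have kernel $S(x)$, so $S_\tau(\xi(F_n(x)))\to S(x)$. This gives $\xi_+$, which is equivariant and $\calF_+$-measurable. Taking $\eta$ supported on $u_\tau(G/P)$ shows that $U(x)=u_\tau(\xi_-(x))$ for a map $\xi_-$ as in (ii).

A proper algebraic subset of $G/P$ lies in a hyperplane section in some $\tau^{(j)}$. Hence Proposition \ref{P:proper}, applied to every $\tau^{(j)}\circ F$, gives the assertion about the conditional law of $\xi_-$. The reversed cocycles give the one about $\xi_+$.

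Assume (ii), and let $A=\tau\circ F$ with $\tau$ proximal irreducible. Every limit point of $A_n(x)$ has rank one and kernel $S(x)=S_\tau(\xi_+(x))$. By the assumption on the law of $\xi_+$, an $\calF_-$-measurable non-zero vector lies a.e. outside $S(x)$. Suppose that $W_-\subset W_+$ is an incidence, and put $u=u_\tau\circ\xi_-$. Neither $u(x)$ nor $W_-(x)$ is contained in $S(x)$. Therefore the distance in $\bbP(V)$ from $u(T^nx)$ to $W_-(T^nx)$ tends to $0$. By recurrence, $u(x)\subset W_-(x)\subset W_+(x)$ a.e. This contradicts the assumption on the law of $\xi_-$.

For the last statement, let $u_\alpha(x)$ be a unit vector in $u_{\tau_\alpha}(\xi_-(x))$. Define $a_n:X\to\fa$ by
\[
\chi_\alpha(a_n(x))=\log\|\tau_\alpha(F_n(x))u_\alpha(x)\|\qquad\text{for all }\alpha.
\]
These are the Birkhoff sums of $a=a_1$. No limit point of $\tau_\alpha(F_n(x))$ kills $u_\alpha(x)$, so
\begin{equation}\label{e:add}
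\sup_{n\ge0}\|a_n(x)-\kappa(F_n(x))\|<\infty\qquad\text{a.e.}
\end{equation}
Thus $h=-\inf_{n\ge0}\alpha(a_n)$ is finite and non-negative, and $p=\alpha(a)+h-h\circ T\ge0$. We have $\alpha(a_n)=\sum_{i<n}p\circ T^i+h\circ T^n-h$. Both the limit in measure and the lower limit of $\alpha(a_n)/n$ therefore equal $\int p\,dm$.
\end{proof}

\section{Applications of qualitative independence}

We return to $f:X\to\Gamma$ with its own past and future. Hypotheses (Q1) and (Q2) enter only through the next lemma.

\begin{lemma}\label{L:closed}
Assume {\rm(Q1)} or {\rm(Q2)}. Let $Y_\pm$ be separable metrizable spaces with continuous $\Gamma$-actions, and let $\phi_\pm:X\to Y_\pm$ be equivariant and $\calF_\pm$-measurable. Let $R\subset Y_-\times Y_+$ be a closed $\Gamma$-invariant set containing a.e. $(\phi_-(x),\phi_+(x))$. Then there are $y_\pm\in Y_\pm$ with
\[
(\gamma.y_-,y_+)\in R\qquad\text{for all }\gamma\in\Delta.
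\]
Under {\rm(Q1)} it suffices that the actions be Borel actions by homeomorphisms.
\end{lemma}
\begin{proof}
If two maps to separable metrizable spaces are measurable with respect to qualitatively independent $\sigma$-algebras, the support of their joint law is the product of the two supports. Under (Q1), apply this to the $\calB_\pm$-measurable maps $(x,g)\mapsto g^{-1}.\phi_\pm(x)$. Their supports are $\Gamma$-invariant, and the product of the supports lies in $R$.

Under (Q2), the supports $\Sigma_\pm$ of the laws of $\phi_\pm$ satisfy $\Sigma_-\times\Sigma_+\subset R$. Apply the same observation to the pair $(\phi_-,f)$. Since $f(x).\phi_-(x)=\phi_-(Tx)\in\Sigma_-$ a.e., we get $\Delta.\Sigma_-\subset\Sigma_-$.
\end{proof}

\subsection*{Simplicity of the spectrum}

\begin{proposition}\label{P:irr}
In the setting of Theorem \ref{T:main}{\rm(ii)} the skew product is ergodic. In the settings of both {\rm(i)} and {\rm(ii)}, the cocycle $\tau\circ F$ is strongly irreducible for every irreducible representation $\tau$ of $G$.
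\end{proposition}
\begin{proof}
In case (i) let $Z$ be a point. On $X\times Z$ we use the $\sigma$-algebras $\calF_\pm\otimes\mathrm{Borel}(Z)$, to which $F$ is adapted.

By Lemma \ref{L:hopf}(i), an invariant set $E\subset X\times Z$ belongs to both. Its fibers $E_x$ have a constant measure $t$. Apply Lemma \ref{L:closed} to $\phi_\pm(x)=E_x$, viewed in the space of classes of sets of measure $t$, with $R$ the diagonal. We obtain a $\Gamma$-invariant subset of $Z$ of measure $t$. So $t\in\{0,1\}$.

Let $Y$ be the space of measurable maps $Z\to\calW$, with convergence in measure. The group $\Gamma$ acts on it by $(\gamma.y)(\gamma.z)=\tau(\rho(\gamma,z))y(z)$. An incidence gives equivariant $\calF_\pm$-measurable maps $X\to Y$, and a.e. inclusion is a closed invariant relation. Lemma \ref{L:closed} provides $y_\pm\in Y$ with $\gamma.y_-\subset y_+$ for all $\gamma\in\Delta$.

Take a countable dense subset $\{y_j\}$ of $\Delta.y_-$, and let $W(z)$ be the hull of $\bigcup_jy_j(z)$. Then $W$ is the least element of $Y$ containing all of $\Delta.y_-$. Hence $\gamma.W\subset W$ for $\gamma\in\Delta$. Equality holds, either because $\Delta=\Gamma$, or because $Z$ is a point and $W$ is a single finite union of subspaces.

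The $G$-stabilizer of a member of $\calW$ is algebraic. It is a proper subgroup, as $G$ is connected and $\tau$ is irreducible. In case (i) this already contradicts Zariski density. In case (ii), note that $\calW$ is a countable union of locally closed subsets of quotients of products of Grassmannians by finite groups, on which $G$ acts with locally closed orbits. The cocycle reduction lemma \cite[5.2.11]{Zi} makes $\rho$ cohomologous to a cocycle into a stabilizer, again a contradiction.
\end{proof}

With Theorem \ref{T:crit}, this proves Theorem \ref{T:main}(ii), and also simplicity in (i).

\subsection*{Local fields}
Over a general local field Zariski density does not force simplicity. The multiplicity of the top exponent is given by the same number as for independent matrices. Below, $\sigma_1\ge\dots\ge\sigma_d$ are the absolute values of the diagonal entries in a Cartan decomposition of $\GL_d(k)$.

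\begin{theorem}\label{T:local}
Assume {\rm(Q1)} or {\rm(Q2)}. Let $k$ be any local field and $\rho:\Gamma\to\GL_d(k)$ a continuous homomorphism such that $\rho(\Delta)$ preserves no member of $\calW$. Let $p$ be the least rank of a non-zero matrix in the closure of $k\rho(\Delta)$, and put $A=\rho\circ f$. If $p<d$, then
\[
\liminf_{n\to\infty}\frac1n\log\frac{\sigma_1(A_n(x))}{\sigma_{p+1}(A_n(x))}>0\qquad\text{a.e.}
\]
If $\log\|A^{\pm1}\|\in L^1$, the top Lyapunov exponent has multiplicity exactly $p$.
\end{theorem}
\begin{proof}
The preceding proof, with $Z$ a point, shows that $A$ is strongly irreducible. In Theorem \ref{T:lin} we have $\sigma_{r+1}(A_n)/\sigma_1(A_n)\le\beta_n$. By (b) and (c) it suffices to prove $r=p$, and (b) gives $r\ge p$.

Let $Y_-$ consist of the pairs $(U,\eta)$ with $\dim U=r$ and $\eta$ a proper measure on $\bbP(U)$. Let $Y_+$ consist of the pairs $(S,\theta)$ with $\operatorname{codim}S=r$ and $\theta$ a proper measure on $\bbP(V/S)$. Here $\bbP(V/S)$ is viewed inside the Grassmannian of $(d-r+1)$-dimensional subspaces. Let $R$ be the relation: \emph{either $U\subset S$, or $\theta$ is the image of $\eta$}. It is closed, because $\eta(\bbP(S))=0$ when $U\not\subset S$. Theorem \ref{T:lin}(a) and Lemma \ref{L:closed} give $(U,\eta)$ and $(S,\theta)$ such that $\gamma.(U,\eta)$ is related to $(S,\theta)$ for all $\gamma\in\Delta$.

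Let $\pi=\lim\rho(\gamma_j)$ have rank $p$, where $\gamma_j\in\Delta$. By irreducibility, we can multiply $\pi$ on both sides by elements of $\rho(\Delta)$ so that $\pi U\not\subset S$. For large $j$ the image of $\rho(\gamma_j)\eta$ in $\bbP(V/S)$ is $\theta$. In the limit, the non-zero map $U\to V/S$ induced by $\pi$ sends $\eta$ to $\theta$. Since $\theta$ is proper, this map is onto, and $p\ge r$.
\end{proof}

\section{The limit cone}

\subsection*{Escape from the boundary}
We work in the setting of Theorem \ref{T:main}(i). By Proposition \ref{P:irr}, the flags $\xi_\pm$ and the additive cocycle $a_n$ of \eqref{e:add} are available. The end of the next proof uses the familiar estimate for long products in terms of cross ratios, as in \cite{Be}.

\begin{lemma}\label{L:cob}
If $0\ne\varphi\in\fa^*$, there is no measurable $h:X\to\bbR$ with $\varphi\circ a=h\circ T-h$.
\end{lemma}
\begin{proof}
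Write $\varphi=\sum c_\alpha\chi_\alpha$. Let $G$ act on $Y_-=\prod_\alpha\bbP(V_\alpha)\times\bbR$ by
\[
g.(([v_\alpha]),t)=\Big(([\tau_\alpha(g)v_\alpha]),\ t+\sum c_\alpha\log\frac{\|\tau_\alpha(g)v_\alpha\|}{\|v_\alpha\|}\Big).
\]
Define $Y_+$ in the same way from the dual representations. The function
\[
\Theta\big((([v_\alpha]),t),(([s_\alpha]),t')\big)=t+t'+\sum c_\alpha\log\frac{|s_\alpha(v_\alpha)|}{\|s_\alpha\|\,\|v_\alpha\|}
\]
is continuous and $G$-invariant on the open set where all $s_\alpha(v_\alpha)\neq0$. So the set $R$ where $\Theta$ is undefined or zero is closed and invariant.

Suppose that $h$ exists. Then $\phi_-=(([u_\alpha]),h)$ is an equivariant map to $Y_-$. It is $\calF_-$-measurable by Lemma \ref{L:hopf}(i), since $a\circ T^{-1}$ is. Let $s_\alpha(x)$ be a functional with kernel $S_{\tau_\alpha}(\xi_+(x))$. Define $\phi_+=(([s_\alpha]),h')$ by the requirement $\Theta(\phi_-,\phi_+)=0$. Invariance of $\Theta$ makes $\phi_+$ equivariant. Hence $h'\circ T-h'$ is $\calF_+$-measurable, and by Lemma \ref{L:hopf}(i) so is $\phi_+$.

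Lemma \ref{L:closed} now gives fixed non-zero $v_\alpha\in V_\alpha$ and $s_\alpha\in V_\alpha^*$ such that
\[
\Psi(g)=\sum c_\alpha\log|s_\alpha(\tau_\alpha(g)v_\alpha)|
\]
takes a single value on the part of $\rho(\Delta)$ where it is defined. As $\calL$ spans $\fa$, there are $g_j\in\rho(\Delta)$ with $|\varphi(\kappa(g_j))|\to\infty$. We may assume that $\tau_\alpha(g_j)/\|\tau_\alpha(g_j)\|\to\pi_\alpha$ for every $\alpha$. By irreducibility and Zariski density there are $g,g'\in\rho(\Delta)$ with $s_\alpha(\tau_\alpha(g)\pi_\alpha\tau_\alpha(g')v_\alpha)\ne0$ for all $\alpha$. Then $\Psi(gg_jg')=\varphi(\kappa(g_j))+O(1)$ is unbounded, a contradiction.
\end{proof}

What follows is a cone-valued variant of Kesten's principle that ergodic sums tending to infinity grow at least linearly \cite{Ke}.

\begin{proof}[Proof of Theorem \ref{T:main}{\rm(i)}]
Let $\Phi$ be the compact set of unit functionals that are non-negative on $\calL$, and put $\psi(v)=\min_{\varphi\in\Phi}\varphi(v)$. The function $\psi$ is superadditive and $1$-Lipschitz, and
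\[
-\dist(v,\calL)\le\psi(v)\le\dist(v,\fa\setminus\calL).
\]
By \eqref{e:add}, it is enough to show that $\psi(a_n)$ grows at least linearly.

By \eqref{e:add} and Benoist's theorem, $\inf_{n\ge0}\psi(a_n)>-\infty$ a.e. Choose $C$ such that $D=\{\inf_{n\ge0}\psi(a_n)\ge-C\}$ has positive measure. For $x\in D$, let $b_j(x)$ be the value of $a_n(x)$ at the $j$-th return to $D$. These are Birkhoff sums over the ergodic induced map, and
\begin{equation}\label{e:mono}
\varphi(b_j)\ge\varphi(b_i)-C\qquad(j\ge i\ge0,\ \varphi\in\Phi).
\end{equation}

The functionals $\varphi\in\fa^*$ for which $\varphi(b_j(x))$ is bounded in $j$ form a subspace. It depends measurably on $x$ and is invariant under the induced map, so it is a.e. constant. Let $\varphi$ belong to it. Put $h=-\limsup_j\varphi(b_j)$ on $D$, and $h(x)=h(T^nx)-\varphi(a_n(x))$ elsewhere, where $n$ is the first entry time to $D$. Then $\varphi\circ a=h\circ T-h$, so $\varphi=0$ by Lemma \ref{L:cob}.

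Thus for a.e. $x\in D$ we have $\sup_j\varphi(b_j(x))=\infty$ for all $\varphi\in\Phi$ simultaneously. Given $M$, the open sets $\{\varphi:\varphi(b_j(x))>M\}$ cover $\Phi$. A finite subcover and \eqref{e:mono} give $\psi(b_j(x))\ge M-C$ for all large $j$. Hence $\psi(b_j)\to\infty$ a.e. on $D$. By Fatou's lemma, $\int_D\psi(b_j)\,dm>0$ for some $j$.

The sequence $\psi(b_j)$ is superadditive and bounded below. By Kingman's theorem, $\psi(b_j)/j$ converges a.e. to a constant in $(0,\infty]$. Between the $j$-th return and the next one we have $\psi(a_n)\ge\psi(b_j)-C$, and $j/n\to m(D)$. This proves the estimate on $D$. It extends to $X$, since a.e. orbit enters $D$.
\end{proof}

\subsection*{Every interior point occurs}
We use two facts of Furstenberg \cite{Fu}, \cite{BQ}. Let $\mu$ be an integrable probability measure of full support on $\Gamma$, and let $\nu$ be any $\mu$-stationary measure on $\bbP(V_\alpha)$. Then $\nu$ is proper, and
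\begin{equation}\label{e:furst}
\chi_\alpha(\Lambda(\mu))=\iint\log\frac{\|\tau_\alpha(\rho(\gamma))w\|}{\|w\|}\,d\nu([w])\,d\mu(\gamma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}{\rm(iii)}]
Let $v$ be an interior point of the limit cone. Choose a full-dimensional simplex in the cone that contains $v$ in its interior. Write its vertices as $v_i=\lim_j\kappa(\rho(\gamma_{ij}))/s_{ij}$, where $s_{ij}\to\infty$. Fix an integrable $\mu_0$ of full support and a small $\epsilon>0$. For barycentric coordinates $t=(t_i)$ and large $j$, set
\[
\mu_{t,j}=\Big(1-\epsilon-\sum_i\frac{t_i}{s_{ij}}\Big)\delta_e+\epsilon\mu_0+\sum_i\frac{t_i}{s_{ij}}\,\delta_{\gamma_{ij}}.
\]
Limits of stationary measures are stationary, so \eqref{e:furst} shows that $\Lambda(\mu_{t,j})$ is continuous in $t$. We claim that
\begin{equation}\label{e:approx}
\limsup_{j\to\infty}\ \sup_t\Big\|\Lambda(\mu_{t,j})-\sum t_iv_i\Big\|=O(\epsilon).
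\end{equation}

Fix $\alpha$ and any sequence $t^j$, and let $\nu_j$ be $\mu_{t^j,j}$-stationary on $\bbP(V_\alpha)$. Passing to subsequences, assume that $t^j\to t$, $\nu_j\to\nu$, and $g_{ij}=\tau_\alpha(\rho(\gamma_{ij}))$ converges projectively to $\pi_i$ for each $i$. The measure $\nu$ is $\mu_0$-stationary, hence proper. So a small neighborhood of $\bbP(\ker\pi_i)$ has small $\nu_j$-measure for large $j$. Outside this neighborhood, $\log(\|g_{ij}w\|/\|w\|)=\log\|g_{ij}\|+O(1)$. On all of $\bbP(V_\alpha)$ the same quantity is $O(s_{ij})$. Therefore the last sum in $\mu_{t^j,j}$ contributes $\sum t_i\chi_\alpha(v_i)+o(1)$ to \eqref{e:furst}. The term $\epsilon\mu_0$ contributes $O(\epsilon)$, and \eqref{e:approx} follows.

For small $\epsilon$ and large $j$, the continuous map $\sum t_iv_i\mapsto v+\sum t_iv_i-\Lambda(\mu_{t,j})$ sends the simplex into itself. At a fixed point, $\Lambda(\mu_{t,j})=v$.
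\end{proof}

\section{Some examples}

\subsection*{Systems without product structure}

\begin{example}\label{E:K}
Take a $\{0,1\}$-valued stationary K-process that is not Bernoulli; one exists by \cite{OS} and Krieger's generator theorem. Flip its coordinates independently with a small positive probability. The resulting process $(x_n)$ is K. It is not Bernoulli, because the Bernoulli processes are closed in the $\bar d$-metric \cite{Or}. Its law is quasi-invariant under changes of finitely many coordinates.

Suppose that $E_\pm\in\calF_\pm$ have null intersection and $E_+$ is not null. Then $E_-$ also misses every modification of $E_+$ in finitely many non-negative coordinates. The union of these is a tail event, hence conull. So $E_-$ is null, and (Q2) holds.

The group $\Gamma=\operatorname{PSL}_2(\bbZ)$ acts simply transitively on the oriented edges of the planar trivalent tree. Let $f(x)^{-1}$ move a base edge to its left or right successor, according to $x_0$. Then $\widetilde X$ is the space of parametrized geodesics of the tree, and $\calB_\pm$ are generated by the two endpoints.

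Let $\omega_e$ be the law of the forward endpoint of a geodesic that uses the edge $e$ at time $0$. If $e'$ lies ahead of $e$, quasi-invariance and stationarity show that $\omega_{e'}$ is equivalent to the restriction of $\omega_e$ to the ends ahead of $e'$. Hence, on the ends ahead of $e$, the measure class of $B_+$ is that of $\omega_e$. The same holds backwards. These measures have no atoms, so any non-null sets in $B_-$ and $B_+$ have non-null parts behind and ahead of a common edge. Thus (Q2) implies (Q1) here.

However, the joint law of $(B_-,B_+)$ is singular to the product. Otherwise, restricting to the geodesics through one edge, the law of $(x_n)$ would not be singular to the product of the laws of its past and its future. A mixing process with this property is weak Bernoulli \cite{Ber}, and therefore Bernoulli \cite{FO}.
\end{example}

\begin{example}\label{E:gauss}
Let $(x_n)$ be a centered stationary Gaussian sequence. Let $H$, $H_-$, $H_+$ be the closed spans in $L^2$ of the $x_n$ with $n\in\bbZ$, $n<0$, $n\ge0$. Its past and future are qualitatively independent if and only if $H_-\cap H_+=0$.

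Necessity is clear. For sufficiency, note that the Cameron--Martin translations by vectors of $H\ominus H_-$ preserve the measure class and fix the past. They act on the future through their projections to $H_+$, which are dense when $H_-\cap H_+=0$. A countable dense group of Cameron--Martin translations is ergodic \cite{Bo}. So the argument of Example \ref{E:K} applies.

Ergodicity of the shift then follows from Lemma \ref{L:hopf}(i), and (Q2) holds whenever $f$ is a Borel function of $x_0$. The condition is met if the spectral measure has a density $w$ with $1/w\in L^1$. Indeed, an element of $H_-\cap H_+\subset L^2(w)\subset L^1$ then has all Fourier coefficients zero. This includes fractional Gaussian noise of every Hurst index.
\end{example}

\subsection*{Two strengthenings that fail}

\begin{example}\label{E:hom}
\emph{Triviality of $\calB_-\cap\calB_+$ does not imply simplicity.} Let $G$ be simple of rank at least two, $\Gamma<G$ a torsion-free cocompact lattice, and $\rho$ the inclusion, which is Zariski dense. Take a singular vector $0\ne v\in\fa^+$, and let $T$ be the translation by $b=\exp v$ on $X=G/\Gamma$. It is ergodic by Moore's theorem. Choose a bounded fundamental domain $\Omega$ with piecewise smooth boundary, let $s:X\to\Omega$ be the section, and define $f$ by $bs(x)=s(Tx)f(x)$. Then $f_n(x)=s(T^nx)^{-1}b^ns(x)$, so $\Lambda=v$ is not simple.

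The map $(x,\gamma)\mapsto s(x)\gamma$ identifies $X\times\Gamma$ with $G$. Whether $g$ belongs to a given set of $\calB_+$ depends only on the translates $\Omega\gamma$ containing $b^ng$ for large $n$. Use a right-invariant metric on $G$. By the Borel--Cantelli lemma, for a.e. $g$ the distance from $b^ng$ to $(\partial\Omega)\Gamma$ is eventually at least $n^{-2}$. If $b^nub^{-n}\to e$, then $b^nug$ and $b^ng$ approach each other exponentially fast, so they eventually lie in the same translate.

Thus sets in $\calB_+$ are a.e. invariant under the subgroup contracted by $b$. Likewise, sets in $\calB_-$ are a.e. invariant under the subgroup contracted by $b^{-1}$. These two subgroups generate $G$, so $\calB_-\cap\calB_+$ is trivial.
\end{example}

\begin{example}
\emph{Without integrability, the lower limits need not be limits.} Let $\Gamma$ be a countable Zariski dense subgroup of a rank one group $G$. Let $(\gamma_n)$ be i.i.d., integrable and of full support. Let $(c_n)$ be an independent i.i.d. sequence in $\Gamma$ with $\bbE\|\kappa(c_0)\|=\infty$, and put $f=c_1\gamma_0c_0^{-1}$. Bounded harmonic functions of the Markov chain formed by the $\gamma$-walk and $c_n$ do not depend on the second coordinate, in either direction of time. So $\calB_\pm$ are contained in the ideal past and future of the walk, and (Q1) holds.

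Since $f_n=c_n\gamma_{n-1}\cdots\gamma_0c_0^{-1}$, the sequence $\|\kappa(f_n)\|/n$ has a finite limit in measure. By the Borel--Cantelli lemma its upper limit is a.e. infinite.
\end{example}

\begin{thebibliography}{99}
\bibitem{AV} A. Avila, M. Viana, \emph{Simplicity of Lyapunov spectra: a sufficient criterion}, Port. Math. 64 (2007).
\bibitem{BF1} U. Bader, A. Furman, \emph{Boundaries, rigidity of representations, and Lyapunov exponents}, Proc. ICM 2014; arXiv:1404.5107.
\bibitem{BF2} U. Bader, A. Furman, \emph{Lyapunov spectrum via boundary theory I -- framework}, arXiv:2504.09731.
\bibitem{Be} Y. Benoist, \emph{Propri\'et\'es asymptotiques des groupes lin\'eaires}, Geom. Funct. Anal. 7 (1997).
\bibitem{BQ} Y. Benoist, J.-F. Quint, \emph{Random walks on reductive groups}, Springer, 2016.
\bibitem{Ber} H. Berbee, \emph{Random walks with stationary increments and renewal theory}, Math. Centre Tracts 112, 1979.
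\bibitem{Bo} V. Bogachev, \emph{Gaussian measures}, Amer. Math. Soc., 1998.
\bibitem{BS} E. Breuillard, C. Sert, \emph{The joint spectrum}, J. Lond. Math. Soc. 103 (2021); arXiv:1809.02404.
\bibitem{FO} N. Friedman, D. Ornstein, \emph{On isomorphism of weak Bernoulli transformations}, Adv. Math. 5 (1970).
\bibitem{Fu} H. Furstenberg, \emph{Noncommuting random products}, Trans. Amer. Math. Soc. 108 (1963).
\bibitem{GM} I. Gol'dsheid, G. Margulis, \emph{Lyapunov indices of a product of random matrices}, Russian Math. Surveys 44 (1989).
\bibitem{GR} Y. Guivarc'h, A. Raugi, \emph{Fronti\`ere de Furstenberg, propri\'et\'es de contraction et th\'eor\`emes de convergence}, Z. Wahrsch. Verw. Gebiete 69 (1985).
\bibitem{Ke} H. Kesten, \emph{Sums of stationary sequences cannot grow slower than linearly}, Proc. Amer. Math. Soc. 49 (1975).
\bibitem{Le} F. Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, Lecture Notes in Math. 1186, Springer, 1986.
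\bibitem{Or} D. Ornstein, \emph{Ergodic theory, randomness, and dynamical systems}, Yale Univ. Press, 1974.
\bibitem{OS} D. Ornstein, P. Shields, \emph{An uncountable family of K-automorphisms}, Adv. Math. 10 (1973).
\bibitem{Pe} A. P\'eneau, \emph{Limit theorems for a strongly irreducible product of independent random matrices under optimal moment assumptions}, arXiv:2408.11474.
\bibitem{Re} A. R\'enyi, \emph{Foundations of probability}, Holden-Day, 1970.
\bibitem{Ty} D. Tyler, \emph{A distribution-free M-estimator of multivariate scatter}, Ann. Statist. 15 (1987).
\bibitem{Zi} R. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.
\end{thebibliography}

\end{document}
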